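\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathop{\mathbf{E}}}
\renewcommand{\Pr}{\mathop{\mathbf{Pr}}}
\newcommand{\VSTAT}{\mathrm{VSTAT}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Tight Statistical Lower Bounds for Detecting Planted Bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the statistical query complexity of the distributional planted $k$-biclique problem up to a polynomial factor. For $k\le\sqrt n$ and essentially the whole nontrivial range of $r$, the number of queries to $\VSTAT(n^2/(rk^2))$ needed to detect or find the biclique is $(n/k)^{\log_2 r+O(1)}$. The previous lower bound, due to Feldman, Grigorescu, Reyzin, Vempala and Xiao, has base $n/k^2$ in place of $n/k$. At the accuracy of $n$ samples, our bound is superpolynomial for every $k=o(\sqrt n)$. The main tool is a sharp inequality for the overlap of two random members of a large family of $k$-sets. It also applies to planted dense subgraphs, including ones much larger than $\sqrt n$.

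We then consider algorithms that receive exact answers and may ask $b$ Boolean questions about each sample. For $b\le n/k$ their sample complexity is $\tilde\Theta(n^3/(k^3(k+b)))$. For $b=1$ it is $\Theta(n^3/k^4)$, which improves the earlier lower bound of $\Omega(n^2/k^2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

We ask how hard it is to detect a small planted structure in independent samples when access to the samples is restricted. The best studied restriction is the statistical query (SQ) model of Kearns \cite{Kearns}. An algorithm in this model chooses bounded functions and is told their expectations up to some error. Many methods used on random inputs fit the model, and lower bounds in it are unconditional.

Feldman, Grigorescu, Reyzin, Vempala and Xiao \cite{FGRVX} developed the model for general problems over distributions. Their main application was a quasipolynomial lower bound for a bipartite version of planted clique. That bound does not match the known algorithms in the exponent, and it becomes polynomial before the clique size reaches the conjectured threshold. Here we close both gaps.

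\smallskip\noindent{\bf Detecting Planted Cliques.}
The planted clique problem \cite{Jerrum,Kucera} asks for a $k$-clique hidden in $G_{n,1/2}$. Alon, Krivelevich and Sudakov \cite{AKS} solved it in polynomial time for $k=\Omega(\sqrt n)$. They also observed that each correctly guessed clique vertex lets one discard half of the graph. About $\log_2(n/k^2)$ correct guesses make the problem easy, and a random guess is correct with probability about $k/n$. This gives running time $(n/k)^{\log_2(n/k^2)}\cdot n^{O(1)}$. For $k=c\sqrt n$ with $c$ a small constant, the best known running time is $n^{\log_2(1/c)+O(1)}$; see Kunisky and Mao \cite{KM} for the current additive constant. Evidence of hardness below $\sqrt n$ includes lower bounds for Markov chains \cite{Jerrum} and for the Sum-of-Squares hierarchy \cite{BHKKMP}.

In the bipartite version, each sample is the adjacency vector of one vertex on the left side.

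\begin{problem}[\cite{FGRVX}]\label{prob:biclique}
Let $U$ be the uniform distribution on $\zo^n$. For a $k$-subset $S\subseteq[n]$, let $P_S$ be $U$ conditioned on $x_i=1$ for all $i\in S$, and let
\[
D_S=\Big(1-\frac kn\Big)U+\frac kn\,P_S .
\]
The search version of the \textbf{distributional planted $k$-biclique} problem is to find $S$ given access to $D_S$. The decision version is to tell whether the input is $U$ or one of the $D_S$.
\end{problem}

The main theorem of \cite{FGRVX} says that for $k\le n^{1/2-\delta}$, with $\delta>0$ constant, this problem requires $n^{\Omega(\log r)}$ queries at the accuracy of $n^2/(rk^2)$ samples. The bound given by its proof is $(n/k^2)^{\log_2 r-O(1)}$. At the accuracy of $n$ samples this is $2^{\Theta(\log^2(n/k^2))}$, which is polynomial once $k\ge\sqrt n/2^{O(\sqrt{\log n})}$.

We show that the correct bound is $(n/k)^{\log_2r+O(1)}$. Thus guessing clique vertices is optimal among SQ algorithms up to a polynomial factor, and the threshold for polynomially many queries is $k=\Theta(\sqrt n)$. We also find the complexity of the problem for algorithms that receive exact answers and may return to a sample many times.

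Section~\ref{sec:overview} defines the models and states the results. Section~\ref{sec:general} reduces the lower bounds to two correlation estimates, and Section~\ref{sec:planted} proves these estimates. The matching algorithms are in Section~\ref{sec:upper}.

\section{Definitions and Overview}\label{sec:overview}

Throughout, $\log$ is to base 2 and $n$ is larger than an absolute constant. For a sample size $t$ we write
\[
\eps=\frac kn,\qquad \lambda=\frac{k^2}{n},\qquad r=\frac{n^2}{k^2t}=\frac1{\eps^2t}.
\]
The family of all $k$-subsets of $[n]$ is denoted by $\cS_k$. The \emph{density} of $\A\subseteq\cS_k$ is $|\A|/|\cS_k|$, and $\E_S$ is the average over $\cS_k$.

\subsection{Problems over Distributions}

Our SQ lower bound holds for the following generalization of Problem~\ref{prob:biclique}, which is the case $p=1$, $q=1/2$.

\begin{problem}[\cite{FGRVX}]\label{prob:dense}
Let $0<q<p\le1$. Under $D$, the coordinates of $x\in\zo^n$ are independent with mean $q$. Under $P_S$ they are independent, with mean $p$ on $S$ and mean $q$ elsewhere. The \textbf{distributional $(p,q)$-planted densest $k$-subgraph} problem has planted distributions $D_S=(1-\eps)D+\eps P_S$ and null distribution $D$.
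\end{problem}

The strength of the planting is measured by
\[
\rho^2=\frac{(p-q)^2}{q(1-q)}\qquad\text{and}\qquad\Delta=1+\rho^2 .
\]
For bicliques, $\rho=1$ and $\Delta=2$. A randomized algorithm \emph{solves} a problem if it is correct with probability at least $2/3$ on every input. The \emph{advantage} of a decision algorithm is its acceptance probability on $D_S$, averaged over $S$, minus its acceptance probability on the null distribution. An algorithm that solves the decision version has advantage at least $1/3$.

\subsection{Statistical Algorithms}

\begin{definition}[$\VSTAT$ oracle \cite{FGRVX}]
Given a query $h:\zo^n\to[0,1]$ whose mean under the input distribution is $\mu$, the oracle $\VSTAT(t)$ may return any number within $\max\{1/t,\sqrt{\mu(1-\mu)/t}\}$ of $\mu$. Such a number is a \emph{valid} response.
\end{definition}

An SQ algorithm may be adaptive, and its guarantees must hold for every choice of valid responses. In our second model there is no error in the responses.

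\begin{definition}[$b$-bit sampling algorithms]
A \emph{$b$-bit sampling algorithm} with $t$ samples has the following access to independent samples $x^1,\dots,x^t$. In each step it chooses an index $j$ and a function $h:\zo^n\to\zo$, and learns $h(x^j)$. The choices may depend on all earlier answers, and the indices may come in any order. Each index may be chosen at most $b$ times.
\end{definition}

For $b=1$ these are the algorithms with access to the 1-STAT oracle of \cite{FGRVX}, a model due to Ben-David and Dichterman \cite{BD}.

\subsection{Statistical Dimension}

Let $\hat D_S=D_S/D-1$ and $\la f,g\ra=\E_D[fg]$. The \emph{average correlation} of a nonempty family $\A\subseteq\cS_k$ is
\[
\bar\gamma(\A)=\E_{S,S'\in\A}\big|\la\hat D_S,\hat D_{S'}\ra\big| ,
\]
where $S$ and $S'$ are independent and uniform in $\A$. The \emph{statistical dimension} of \cite{FGRVX} at level $\gamma$ is the largest $d$ such that all families of density at least $1/d$ have average correlation at most $\gamma$.

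The ratio $P_S/D$ is a product of independent factors, one for each $i\in S$. Under $D$, each factor has mean 1 and second moment $p^2/q+(1-p)^2/(1-q)=\Delta$. Since $\hat D_S=\eps(P_S/D-1)$, we obtain, as in \cite{FGRVX},
\begin{equation}\label{eq:corr}
\bar\gamma(\A)=\eps^2\Big(\E_{S,S'\in\A}\Delta^{|S\cap S'|}-1\Big).
\end{equation}
Our main tool bounds this expectation.

\begin{theorem}\label{thm:overlap}
For every $\rho_0$ there is $\eps_0>0$ such that the following holds whenever $0<\rho\le\rho_0$ and $\eps\le\eps_0$. If $\A\subseteq\cS_k$ has density $2(2k/n)^\ell$ for a real number $\ell$, then
\[
\E_{S,S'\in\A}\Delta^{|S\cap S'|}\le\Delta^{\ell}\cdot e^{(1+\sqrt\eps)\rho^2\lambda}.
\]
\end{theorem}

Both factors are needed. The sets containing $\ell$ fixed points have density about $(k/n)^\ell$. Two of them share those $\ell$ points and, on average, about $\lambda$ more. The theorem says that no family of comparable density does much better.

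The proof in \cite{FGRVX} fixes one set $S$ and bounds its average correlation with an arbitrary large family. The worst family for that question consists of the sets that meet $S$ in at least $\ell$ points. Its density is roughly $(k^2/n)^\ell/\ell!$, which explains the base $n/k^2$. However, the members of this family need not be strongly correlated with \emph{each other}. To use the fact that $S$ and $S'$ come from the same family, we write the expectation as a squared norm and bound it by a hypercontractive inequality of order $2\ln(n/2k)/\ln\Delta$.

\subsection{Applications to the Planted Biclique Problem}

Our lower bound holds for all values of $t$ and all $k$ up to a small constant times $n$.

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ such that the following holds for $1\le k\le\eps_0n$ and $t>0$. Let
\[
L=\log\big(1+(1-\eps)r\big)-(1+\sqrt\eps)\lambda\log e .
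\]
An algorithm for the distributional planted $k$-biclique problem that makes $Q$ queries to $\VSTAT(t)$ has advantage at most $2Q(2k/n)^L$. Solving either version of the problem requires at least $\frac16(n/2k)^L$ queries.
\end{theorem}

For $k\le\sqrt n$ this determines the complexity.

\begin{theorem}\label{thm:tight}
Let $k\le\sqrt n$, $32n/k<t\le n^2/k^2$ and $k\ge\log r+6$. For either version of the distributional planted $k$-biclique problem, the least number $Q$ of queries to $\VSTAT(t)$ that solves it satisfies
\[
(n/k)^{\log r-3}\le Q\le(n/k)^{\log r+8}.
\]
In particular, for $t=n$ and $\log n+6\le k\le\sqrt n$,
\[
Q=(n/k)^{\log(n/k^2)+O(1)},
\]
which is polynomial in $n$ if and only if $k=\Omega(\sqrt n)$.
\end{theorem}

Up to constant factors in $t$, the hypotheses exclude only degenerate cases. If $t\le n/k$, the null expectation is a valid response to every query. The same is true if $(1-\eps)r\ge2^k$, by Lemma~\ref{lem:query} and \eqref{eq:corr}. If $t>n^2/k^2$, the problem is no harder than at $t=n^2/k^2$. The following table compares the lower bounds at $t=n$.

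\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Biclique size & Proof of \cite[Theorem 5.3]{FGRVX} & Theorem~\ref{thm:tight} (tight)\\\hline
$k=n^\alpha$, $0<\alpha<1/2$ & $n^{(1-2\alpha)^2\log n-O(1)}$ & $n^{(1-\alpha)(1-2\alpha)\log n+O(1)}$\\
$k=\sqrt n/\log n$ & $2^{\Theta((\log\log n)^2)}$ & $n^{\log\log n+O(1)}$\\
$k=c\sqrt n$, $c<1$ constant & a constant & $n^{\log(1/c)+O(1)}$
\end{tabular}
\end{center}

Theorem~\ref{thm:lower} remains informative above $\sqrt n$. It is superpolynomial whenever $re^{-\lambda}\to\infty$ and $k=O(\sqrt{n\log n})$. Lemma~\ref{lem:large} shows that the term $\lambda\log e$ in the exponent is correct to first order.

We next state our results for sampling algorithms.

\begin{theorem}\label{thm:bits}
A $b$-bit sampling algorithm with $t$ samples for the distributional planted $k$-biclique problem has advantage at most
\[
5\sqrt{\big(e^{5\lambda}4^{\eps b}-1\big)/r}.
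\]
\end{theorem}

\begin{corollary}\label{cor:bits}
Let $k\le\sqrt n$, and consider $b$-bit sampling algorithms that solve the decision version.
\begin{enumerate}
\item[(a)] If $1\le b\le n/k$, then $t=\Omega\big(n^3/(k^3(k+b))\big)$ samples are necessary. This is tight up to a constant factor for $b\le k$, and up to a factor $O(\log n)$ in general.
\item[(b)] For every $t$, it is necessary that $b\ge\frac{n}{2k}(\log r-16)$. If $r\ge\log n$, $k\ge\log n+1$ and $t\ge20\frac nk\log^2n$, then $b=O(\frac nk\log r)$ suffices.
\end{enumerate}
\end{corollary}

For $b=1$, part (a) replaces the bound $\Omega(n^2/k^2)$ of \cite[Theorem 2.10]{FGRVX} by $\Theta(n^3/k^4)$. It also shows that allowing $k$ queries per sample saves only a constant factor.

For dense subgraphs, the general form of Theorem~\ref{thm:lower} is Theorem~\ref{thm:dense}. Here is a special case.

\begin{corollary}\label{cor:dense}
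There is a constant $\eps_0>0$ such that the following holds. Let $0<\alpha\le1/2$, $0<\ell\le1/(4\alpha^2)$ and $k\le\min\{\eps_0n,\sqrt{n\ell/10}\}$. Solving the distributional $(1/2+\alpha,1/2)$-planted densest $k$-subgraph problem requires at least $\frac16(n/2k)^{\ell/2}$ queries to $\VSTAT(n^2/(4\ell\alpha^2k^2))$.
\end{corollary}

The corresponding result of \cite{FGRVX} requires $k\le n^{1/2-\delta}$. Corollary~\ref{cor:dense} allows $k$ to exceed $\sqrt n$ by a polynomial factor when $\ell$ is polynomial in $n$.

\paragraph{Relation to the average-case problem.}
The usual average-case problem plants a biclique on exactly $k$ random rows and $k$ random columns of a uniform $n\times n$ Boolean matrix. Appendix~\ref{app:exact} shows that Theorem~\ref{thm:bits} and Corollary~\ref{cor:bits}(b) hold for it with $t=n$. Suppose that $n$ processors hold one row each, and each broadcasts one bit per round. A protocol with $b$ rounds is a $b$-bit sampling algorithm, and our algorithm for part (b) is such a protocol. Hence the round complexity of detection is
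\[
\Theta\Big(\frac nk\log\frac n{k^2}\Big)\qquad\text{for } 20\log^2n\le k\le\sqrt{n/\log n}.
\]

\subsection{Related Work}

To our knowledge, the bound of \cite{FGRVX} is the strongest previous SQ lower bound for Problem~\ref{prob:biclique}. Brennan, Bresler, Hopkins, Li and Schramm \cite{BBHLS} rederived SQ hardness for the problem from low-degree lower bounds. Their dimension ranges over arbitrary events on pairs $(S,S')$. One such event is $|S\cap S'|\ge\ell$, so this dimension is also governed by $k^2/n$. Brennan and Bresler \cite{BB} adapted the argument of \cite{FGRVX} to $k$-partite plantings, and Mosievskiy and Reyzin \cite{MR} adapted it to several disjoint plantings. Both works stay polynomially below $\sqrt n$.

Algorithms that extract $b$ bits from each sample can be simulated by SQ algorithms at a cost exponential in $b$ \cite{FPV,SVW}. Chen and Grossman \cite{CG} proved a polynomial round lower bound in the broadcast model for \emph{directed} planted cliques of size $k\le n^{1/4-\delta}$. In their problem the planted rows and columns coincide. Our proof uses the independence of the two and does not cover that problem.

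Garg, Hastings, Pabbaraju and Sharan \cite{GHPS} recently studied Problem~\ref{prob:biclique} in the streaming model. Let $b$ be the memory in bits times the number of passes. They proved that $b=\Omega(n^3/(k^4t\log n))$, which gives $t=\tilde\Omega(n^3/k^4)$ for logarithmic memory and a constant number of passes. A streaming algorithm is a $b$-bit sampling algorithm, since each new memory state can be read off bit by bit. So, for a small constant $c$, Corollary~\ref{cor:bits}(a) gives
\[
b=\Omega\big(n^3/(k^3t)\big)\qquad\text{for } n^2/k^2\le t\le c\,n^3/k^4 ,
\]
which is larger by a factor of $k\log n$. For $t=n$, our bound is the stronger one when $n^{1/3}\le k=o(\sqrt n)$. Theirs is stronger when $k$ is polynomially smaller than $n^{1/3}$.

Several of our techniques are standard. The reduction from queries to average correlation follows \cite{Szorenyi,FGRVX}. Proving a hypercontractive inequality by induction from two points goes back to Bonami \cite{Bonami}, and applying it to a set of given density goes back to Kahn, Kalai and Linial \cite{KKL}. Concentration of low-degree polynomials was used for SQ lower bounds in \cite{FPV}. The principle that fixing a few coordinates is the main obstruction on the biased cube is central to global hypercontractivity \cite{KLLM}. For sampling algorithms, we use the product structure of transcripts and compare each planted input with the null, as in \cite{Shamir,BGMNW,CG}. We measure the information in a message by $\chi^2$-divergence, as in \cite{ACT}. The new ingredients are Theorem~\ref{thm:overlap} and Lemma~\ref{lem:partition}.

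\section{Lower Bounds from Correlations}\label{sec:general}

This section uses only that $D_S=(1-\eps)D+\eps P_S$ and that $D$ has full support.

\subsection{Lower Bounds for Statistical Query Algorithms}

The following is a version of \cite[Theorems 3.2 and 3.7]{FGRVX} with a better constant, which is available for mixtures.

\begin{theorem}\label{thm:sq}
Suppose that every nonempty $\A\subseteq\cS_k$ with $\bar\gamma(\A)>(1-\eps)/t$ has density at most $\eta$. Then for any algorithm making $Q$ queries to $\VSTAT(t)$, there are valid responses under which its advantage is at most $Q\eta$. Under the same responses, it finds a uniformly random $S$ with probability at most $Q\eta+1/|\cS_k|$.
\end{theorem}

\begin{proof}
Let the oracle answer a query $h$ with $\E_D[h]$ whenever this is valid, and with the true mean otherwise. Fix the random bits of the algorithm, and let $h_1,\dots,h_Q$ be its queries on input $D$. Let $\A_i$ be the family of all $S$ for which $\E_D[h_i]$ is not a valid response on $D_S$. By Lemma~\ref{lem:query} below, each $\A_i$ has density at most $\eta$. If $S\notin\bigcup_i\A_i$, then the runs on $D_S$ and on $D$ are identical. The output of the run on $D$ does not depend on $S$. Averaging over the random bits gives both claims.
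\end{proof}

\begin{lemma}\label{lem:query}
Let $h:\zo^n\to[0,1]$, and let $\A$ be the family of all $S$ for which $\E_D[h]$ is not a valid response of $\VSTAT(t)$ on $D_S$. If $\A$ is nonempty, then $\bar\gamma(\A)>(1-\eps)/t$.
\end{lemma}

\begin{proof}
Let $\mu=\E_D[h]$ and $\mu_S=\E_{D_S}[h]=(1-\eps)\mu+\eps\E_{P_S}[h]$. The function $u(1-u)$ is concave and nonnegative on $[0,1]$, so $\mu_S(1-\mu_S)\ge(1-\eps)\mu(1-\mu)$. Also $\mu_S-\mu=\la h-\mu,\hat D_S\ra$ and $\la h-\mu,h-\mu\ra\le\mu(1-\mu)$. Let $s_S$ be the sign of $\mu_S-\mu$. By the definition of $\A$ and Cauchy--Schwarz,
\[
\sqrt{\frac{(1-\eps)\mu(1-\mu)}t}<\E_{S\in\A}|\mu_S-\mu|
=\Big\la h-\mu,\E_{S\in\A}s_S\hat D_S\Big\ra\le\sqrt{\mu(1-\mu)\,\bar\gamma(\A)} .
\]
The strict inequality forces $\mu(1-\mu)>0$, and we can divide by it.
\end{proof}

\subsection{Lower Bounds for $b$-bit Sampling Algorithms}

For a partition $\cP$ of $\zo^n$ into nonempty cells, define
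\[
\chi^2_\cP(S)=\sum_{A\in\cP}\frac{(P_S(A)-D(A))^2}{D(A)}=\sum_{A\in\cP}\frac{P_S(A)^2}{D(A)}-1 .
\]

\begin{theorem}\label{thm:sampling}
Suppose that $\E_S\chi^2_\cP(S)\le\beta$ for every partition $\cP$ with at most $2^b$ cells. Then every $b$-bit sampling algorithm with $t$ samples has advantage at most $3\sqrt{t\eps^2\beta}$.
\end{theorem}

The proof needs one elementary inequality.

\begin{lemma}\label{lem:product}
Let $Y_1,\dots,Y_N\ge-1$ be random variables with $\E[Y_iY_j]=0$ for $i\ne j$, and let $V=\sum_i\E[Y_i^2]$. Then $\E\big(1-\prod_i(1+Y_i)\big)_+\le3\sqrt V$.
\end{lemma}

\begin{proof}
We claim that, pointwise,
\[
\Big(1-\prod_i(1+Y_i)\Big)_+\le\Big|\sum_iY_i\Big|+4\sum_iY_i^2 .
\]
The left side is at most 1, which settles the case that some $|Y_i|>1/2$. Otherwise $\ln(1+Y_i)\ge Y_i-Y_i^2$ for all $i$, so the product is at least $1+\sum_iY_i-\sum_iY_i^2$. This proves the claim. The expectation is therefore at most $\min\{1,\sqrt V+4V\}\le3\sqrt V$.
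\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
By fixing its random bits we may assume that the algorithm is deterministic. Let $\pi$ be its transcript, that is, the sequence of answers. The inputs that produce $\pi$ form a product set $A_1(\pi)\times\dots\times A_t(\pi)$, since each answer constrains a single sample. Define
\[
f_j=f_j(\pi,S)=\frac{P_S(A_j(\pi))}{D(A_j(\pi))},
\]
and write $\E_0$ for the expectation when all samples are drawn from $D$.

Suppose that the samples indexed by a set $J$ are drawn from $P_S$ and the rest from $D$. The likelihood ratio of $\pi$, relative to the null, is then $\prod_{j\in J}f_j$. So this product has $\E_0$-mean 1. Taking $|J|=1$ and $|J|=2$ gives
\begin{equation}\label{eq:orth}
\E\nolimits_0[(f_i-1)(f_j-1)]=0\qquad\text{for } i\ne j .
\end{equation}

Now fix all samples except $x^j$. The transcript is then determined by at most $b$ adaptive Boolean queries to $x^j$. It therefore partitions $\zo^n$ into at most $2^b$ cells, and this partition $\cP$ does not depend on $S$. By the product structure, the cell containing $x^j$ is exactly $A_j(\pi)$. So the conditional expectation of $(f_j-1)^2$ is $\chi^2_\cP(S)$, and
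\begin{equation}\label{eq:second}
\E_S\E\nolimits_0[(f_j-1)^2]\le\beta .
\end{equation}

When all samples come from $D_S$, the likelihood ratio of $\pi$ is $\prod_j(1+Y_j)$ with $Y_j=\eps(f_j-1)$. The total variation distance from the null transcript is $\E_0(1-\prod_j(1+Y_j))_+$. Lemma~\ref{lem:product} applies by \eqref{eq:orth}. By \eqref{eq:second} and concavity of the square root, the average of this distance over $S$ is at most $3\sqrt{t\eps^2\beta}$.
\end{proof}

\section{Planted Biclique and Densest Subgraph}\label{sec:planted}

\subsection{Statistical Dimension of the Planted Problems}

We now prove Theorem~\ref{thm:overlap}. Fix $\rho_0$, let $0<\rho\le\rho_0$, and assume that $\eps$ is small enough in terms of $\rho_0$. Define
\[
m=\frac{\ln(1/(2\eps))}{\ln\Delta},\qquad M=m\rho^2,\qquad K=1+(1+\sqrt\eps)\eps^2M .
\]
Then $\Delta^m=1/(2\eps)$ and $m\ge1$. Since $\ln\Delta\ge\rho^2/(1+\rho^2)$, we have $M\le(1+\rho_0^2)\ln(1/\eps)$. It follows that $Me^{2\sqrt M}\le\eps^{-o(1)}$ as $\eps\to0$, uniformly in $\rho$. We may therefore assume that
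\begin{equation}\label{eq:small}
\zeta:=\eps+2\eps Me^{2\sqrt M}\le\frac{\sqrt\eps}4\qquad\text{and}\qquad32\eps^2M\le\frac{\sqrt\eps}4 .
\end{equation}

We begin with an inequality for one coordinate. What matters is that $K-1$ is of order $\eps^2M$ even though the exponent $m$ is essentially as large as it can be.

\begin{lemma}\label{lem:twopoint}
For all $u,v\ge0$,
\[
(1-\eps)u^{2m}+\eps(u+\rho v)^{2m}\le K(u^2+v^2)^m .
\]
\end{lemma}

\begin{proof}
By homogeneity assume that $u^2+v^2=1$. Let $F$ be the left side, and put $z=v\sqrt m$. Then $u^{2m}=(1-v^2)^m\le e^{-z^2}$. For the second term we have two bounds:
\[
(u+\rho v)^{2m}\le\Delta^m=\frac1{2\eps},\qquad\qquad(u+\rho v)^{2m}\le(1+\rho v)^{2m}\le e^{2\sqrt Mz}.
\]
The first is Cauchy--Schwarz. If $z\ge1$, it gives $F\le e^{-1}+1/2<1$.

Let $z<1$. We use $e^{-z^2}\le1-z^2+z^4/2$, and $e^w\le1+w+w^2e^w/2$ for $w\ge0$. These give
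\begin{align*}
F&\le(1-\eps)\Big(1-z^2+\frac{z^4}2\Big)+\eps\Big(1+2\sqrt Mz+2Me^{2\sqrt M}z^2\Big)\\
&\le1+2\eps\sqrt Mz-\Big(1-\zeta-\frac{z^2}2\Big)z^2 .
\end{align*}
The last bracket is at least $1/4$. So if $z\ge8\eps\sqrt M$, then $F\le1$. If $z<8\eps\sqrt M$, then \eqref{eq:small} shows that the bracket is at least $1-\sqrt\eps/2$. Maximizing the resulting quadratic in $z$ gives
\[
F\le1+\frac{\eps^2M}{1-\sqrt\eps/2}\le K .\qedhere
\]
\end{proof}

Next we pass to $n$ coordinates. Let $y\in\zo^n$ have independent coordinates of mean $\eps$. Write $y^B=\prod_{i\in B}y_i$, and let $\|\cdot\|_s$ be the $L^s$ norm with respect to $y$.

\begin{lemma}\label{lem:hyper}
Let $G(y)=\sum_{B\subseteq[n]}\rho^{|B|}g_By^B$ with all $g_B\ge0$. Then
\[
\E_S\big[G(\mathbf 1_S)^{2m}\big]\le2K^n\Big(\sum_Bg_B^2\Big)^m .
\]
\end{lemma}

\begin{proof}
Keeping $\eps$ fixed, we first show by induction on the number of variables that
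\begin{equation}\label{eq:tensor}
\|G\|_{2m}^2\le K^{n/m}\sum_Bg_B^2 .
\end{equation}
This is trivial with no variables. Write $G=G_0+\rho y_nG_1$. Here $G_0$ and $G_1$ have the same form in $y_1,\dots,y_{n-1}$, with coefficients $g_B$ and $g_{B\cup\{n\}}$ respectively. Applying Lemma~\ref{lem:twopoint} to the average over $y_n$ gives $\E[G^{2m}]\le K\E[(G_0^2+G_1^2)^m]$. Since $m\ge1$, the triangle inequality gives
\[
\|G\|_{2m}^2\le K^{1/m}\|G_0^2+G_1^2\|_m\le K^{1/m}\big(\|G_0\|_{2m}^2+\|G_1\|_{2m}^2\big),
\]
which completes the induction.

The function $G^{2m}$ is nonnegative and increasing. Hence its average over the vectors of Hamming weight $j$ is nondecreasing in $j$, and
\[
\E_y[G(y)^{2m}]\ge\Pr[\Bin(n,k/n)\ge k]\cdot\E_S\big[G(\mathbf 1_S)^{2m}\big].
\]
The probability is at least $1/2$, because the mean of a binomial distribution is a median whenever it is an integer \cite{JS}. Now apply \eqref{eq:tensor}.
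\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Let $c_B=\Pr_{S\in\A}[B\subseteq S]$. Since $\Delta^{|S\cap S'|}=\sum_{B\subseteq S\cap S'}\rho^{2|B|}$,
\[
N:=\E_{S,S'\in\A}\Delta^{|S\cap S'|}=\sum_B\rho^{2|B|}c_B^2 .
\]
Define $G$ as in Lemma~\ref{lem:hyper} with $g_B=\rho^{|B|}c_B$. Then $\sum_Bg_B^2=N$, and also $\E_{S\in\A}G(\mathbf 1_S)=N$. The density of $\A$ is $2(2\eps)^\ell=2\Delta^{-m\ell}$. By Jensen's inequality and Lemma~\ref{lem:hyper},
\[
N^{2m}\le\E_{S\in\A}\big[G(\mathbf 1_S)^{2m}\big]\le\frac{\Delta^{m\ell}}2\E_S\big[G(\mathbf 1_S)^{2m}\big]\le\Delta^{m\ell}K^nN^m .
\]
Thus $N\le\Delta^\ell K^{n/m}$. Finally, $K^{n/m}\le\exp\big((1+\sqrt\eps)\eps^2\rho^2n\big)$ and $\eps^2n=\lambda$.
\end{proof}

\subsection{Query Lower Bounds}

\begin{theorem}\label{thm:dense}
For every $\rho_0$ there is $\eps_0>0$ such that the following holds for Problem~\ref{prob:dense} whenever $\rho\le\rho_0$ and $\eps\le\eps_0$. Let
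\[
L=\frac{\ln(1+(1-\eps)r)-(1+\sqrt\eps)\rho^2\lambda}{\ln\Delta}.
\]
An algorithm making $Q$ queries to $\VSTAT(t)$ has advantage at most $2Q(2k/n)^L$. Solving either version of the problem requires at least $\frac16(n/2k)^L$ queries.
\end{theorem}

\begin{proof}
Suppose that $\bar\gamma(\A)>(1-\eps)/t$, and write the density of $\A$ as $2(2k/n)^\ell$. By \eqref{eq:corr} and Theorem~\ref{thm:overlap},
\[
1+(1-\eps)r<\E_{S,S'\in\A}\Delta^{|S\cap S'|}\le\Delta^\ell e^{(1+\sqrt\eps)\rho^2\lambda}.
\]
Hence $\ell>L$, and Theorem~\ref{thm:sq} applies with $\eta=2(2k/n)^L$. Since $|\cS_k|\ge3$, solving either version requires $Q\eta\ge1/3$.
\end{proof}

Theorem~\ref{thm:lower} is the case $\rho=1$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tight}]
We have $\lambda\le1$ and $\eps\le n^{-1/2}$, so $L\ge\log r-2$. The assumption $t>32n/k$ says that $r<n/(32k)$. Therefore
\[
Q\ge\frac16\Big(\frac n{2k}\Big)^{\log r-2}=\frac2{3r}\Big(\frac nk\Big)^{\log r-2}\ge\Big(\frac nk\Big)^{\log r-3}.\qedhere
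\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Here $\rho=2\alpha\le1$, $r=\ell\rho^2\le1$ and $\lambda\le\ell/10$. For small $\eps$ we have
\[
\ln(1+(1-\eps)r)\ge(1-\eps)r\ln2\ge0.65\,\ell\rho^2\qquad\text{and}\qquad(1+\sqrt\eps)\rho^2\lambda\le0.15\,\ell\rho^2 .
\]
Since $\ln\Delta\le\rho^2$, Theorem~\ref{thm:dense} applies with $L\ge\ell/2$.
\end{proof}

\subsection{The Information in $b$ Bits of a Sample}

We return to bicliques, so $D=U$. Write $\sigma_i=2x_i-1$. We use the following form of Bonami's inequality \cite{Bonami}, known as small-set expansion \cite[Chapter 9]{ODonnell}. For $A\subseteq\zo^n$ and $0\le\kappa\le1$,
\begin{equation}\label{eq:sse}
\sum_{B\subseteq[n]}\kappa^{|B|}\,\widehat{\mathbf 1_A}(B)^2\le U(A)^{2/(1+\kappa)},\qquad\text{where }\widehat{\mathbf 1_A}(B)=\E_U\Big[\mathbf 1_A(x)\prod_{i\in B}\sigma_i\Big].
\end{equation}

\begin{lemma}\label{lem:partition}
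If $\cP$ has at most $2^b$ cells, then $\E_S\chi^2_\cP(S)\le e^{5\lambda}4^{\eps b}-1$.
\end{lemma}

\begin{proof}
Pick a cell $A$ with probability $U(A)$, and then pick $x$ and $x'$ independently and uniformly from $A$. Each of $x$ and $x'$ has distribution $U$. Since $P_S(A)=2^kU(A)\Pr[x_i=1\text{ for all }i\in S\mid A]$,
\[
1+\chi^2_\cP(S)=4^k\Pr[x_i=x'_i=1\text{ for all }i\in S].
\]
Let $Z$ be the number of $i$ with $x_i=x_i'=1$. Averaging over $S$ gives
\[
1+\E_S\chi^2_\cP(S)=\E\bigg[4^k\binom Zk\Big/\binom nk\bigg]\le\E\big[(4Z/n)^k\big]\le\E\big[e^{\eps(4Z-n)}\big].
\]
Now $4Z-n=\sum_i\sigma_i+\sum_i\sigma'_i+\sum_i\sigma_i\sigma'_i$. Moreover, $\E[e^{4\eps\sum_i\sigma_i}]=\cosh(4\eps)^n\le e^{8\lambda}$, and the same holds for $\sigma'$. H\"older's inequality with exponents $4,4,2$ gives
\begin{equation}\label{eq:holder}
1+\E_S\chi^2_\cP(S)\le e^{4\lambda}\Big(\E\big[e^{2\eps\sum_i\sigma_i\sigma'_i}\big]\Big)^{1/2}.
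\end{equation}

Let $\kappa=\tanh(2\eps)$. Then $e^{2\eps\sigma_i\sigma_i'}=\cosh(2\eps)(1+\kappa\sigma_i\sigma_i')$ and $(1-\kappa)/(1+\kappa)=e^{-4\eps}$. Expanding the product and applying \eqref{eq:sse} to each cell, we get
\[
\E\prod_i(1+\kappa\sigma_i\sigma_i')=\sum_{A\in\cP}\frac1{U(A)}\sum_B\kappa^{|B|}\,\widehat{\mathbf 1_A}(B)^2\le\sum_{A\in\cP}U(A)^{e^{-4\eps}}\le|\cP|^{1-e^{-4\eps}}\le2^{4\eps b}.
\]
The second inequality holds by concavity, since $\sum_AU(A)=1$. As $\cosh(2\eps)^n\le e^{2\lambda}$, the right side of \eqref{eq:holder} is at most $e^{4\lambda}\cdot e^{\lambda}\,2^{2\eps b}$.
\end{proof}

Theorem~\ref{thm:bits} follows from Theorem~\ref{thm:sampling} and Lemma~\ref{lem:partition}, since $t\eps^2=1/r$.

\begin{proof}[Proof of the lower bounds in Corollary~\ref{cor:bits}]
Advantage $1/3$ requires $e^{5\lambda}4^{\eps b}-1\ge r/225$. If $\lambda\le1$ and $\eps b\le1$, the left side is $O(\lambda+\eps b)$. So $1/t=O(\eps^2(\lambda+\eps b))=O(k^3(k+b)/n^3)$, which is (a). For any $b$, using only $\lambda\le1$, we get $4^{\eps b}\ge r/(225e^5)\ge2^{-16}r$, which is (b).
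\end{proof}

\section{Matching Upper Bounds}\label{sec:upper}

The algorithms in this section are simple, and we include them to show that the lower bounds are tight. They combine the vertex guessing of \cite{AKS}, the conjunction queries of \cite{FGRVX}, degree counting \cite{Kucera}, and subsampling. For $W\subseteq[n]$, let $h_W(x)=\prod_{i\in W}x_i$.

\subsection{Statistical Query Algorithms}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tight}]
Let $\ell=\lceil\log r\rceil+5\le k$, and let $|W|\ge\ell$. The mean $\mu$ of $h_W$ is $(1-\eps)2^{-|W|}+\eps a$, where $a=2^{-|W\setminus S|}$ on input $D_S$ and $a=2^{-|W|}$ on input $U$. So $a=1$ if the input is $D_S$ with $W\subseteq S$, and $a\le1/2$ in all other cases.

We have $\mu\le1/(32r)+\eps$ and $1/t=\eps^2r<\eps/32$. Hence $\mu/t<\eps^2/16$, and the error of the oracle is less than $\eps/4$. Comparing the response with $(1-\eps)2^{-|W|}+3\eps/4$ therefore decides whether $a=1$.

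A random $\ell$-set lies in $S$ with probability at least $k(k-1)\cdots(k-\ell+1)/n^\ell\ge(k/(en))^\ell$. Here we used that the geometric mean of the $\ell$ factors is at least $(k!)^{1/k}\ge k/e$. Test $\lceil2(en/k)^\ell\rceil$ independent random $\ell$-sets. On input $U$, none passes. On input $D_S$, some set $W$ passes with probability at least $1-e^{-2}$, and testing $W\cup\{i\}$ for each $i$ then recovers $S$.

Finally, $e^\ell\le e^6r^{3/2}\le e^6(n/k)^{3/2}$ and $n\le(n/k)^2$. For large $n$, the total number of queries is at most $(n/k)^{\log r+8}$.
\end{proof}

Above $\sqrt n$ one can do better by also using the Hamming weight of the sample. The exponent in the next lemma is within $O(\log(2\lambda))$ of $\max\{0,L\}$, where $L$ is the exponent in Theorem~\ref{thm:lower}.

\begin{lemma}\label{lem:large}
Let $1\le\lambda\le\log n$ and $t\ge C\frac nk\sqrt\lambda\,e^{\lambda/2}$, for a large enough constant $C$. Then the decision version can be solved with $O((n/k)^\ell)$ queries to $\VSTAT(t)$, where
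\[
\ell=\max\{0,\log r-\lambda\log e+\log\lambda\}+O(1).
\]
\end{lemma}

\begin{proof}
Take $\ell$ to be an integer, with the $O(1)$ term a large constant. Note that $\ell=O(\log n)$. For an $\ell$-set $W$, use the query
\[
h_W(x)\cdot\mathbf 1\Big[\sum_{i\notin W}x_i\ge\frac{n-\ell}2+k\Big].
\]
By Hoeffding's inequality, its mean under $U$ is some $\mu\le2^{-\ell}e^{-2\lambda}$. If $W\subseteq S$, its mean under $P_S$ is $a=\Pr[\Bin(n-k,1/2)\ge(n+\ell)/2]$. This is a deviation of $z=(k+\ell)/\sqrt{n-k}$ standard deviations, and $z^2=\lambda+o(1)$. The tail of $\Bin(N,1/2)$ at $z$ standard deviations is $\Theta(e^{-z^2/2}/z)$ for $1\le z=o(N^{1/6})$ \cite[Chapter VII]{Feller}. So $a=\Theta(e^{-\lambda/2}/\sqrt\lambda)$.

Our choices of $\ell$ and $C$ give $\mu\le a/2$, $\mu r\le a^2/32$ and $t>32/(\eps a)$. When $W\subseteq S$, the mean under $D_S$ lies between $\mu+\eps a/2$ and $\mu+\eps a$. In this case, and also on input $U$, the error of the oracle is at most $\max\{1/t,\sqrt{(\mu+\eps a)/t}\}<\eps a/4$.

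Try $\lceil2(n/(k-\ell))^\ell\rceil=O((n/k)^\ell)$ random sets $W$, and accept if some response exceeds $\mu+\eps a/4$. This never accepts $U$, and it accepts $D_S$ with probability at least $1-e^{-2}$.
\end{proof}

\subsection{Sampling Algorithms}

\begin{proof}[Proof of the upper bounds in Corollary~\ref{cor:bits}]
For (a) we use the better of two tests. The first asks of each sample whether $\sum_ix_i>n/2$. Suppose that $i<k\le\sqrt n$ coordinates are fixed to 1 and the rest are uniform. Fixing one more coordinate to 1 raises the probability of a positive answer by
\[
\tfrac12\Pr\big[\Bin(n-i-1,1/2)=\lfloor n/2\rfloor-i\big]=\Omega(1/\sqrt n).
\]
So the probabilities under $D_S$ and $U$ differ by $\Omega(\eps k/\sqrt n)$, and $O(n^3/k^4)$ samples suffice.

The second test chooses $\lceil2n/(kb)\rceil$ groups of $b$ independent random coordinates. It reads each group on $O(\eps^{-2}\log n)$ fresh samples, and accepts if some coordinate has frequency above $1/2+\eps/4$. With probability at least $1-e^{-2}$, a chosen coordinate lies in $S$ and so has mean $1/2+\eps/2$. By Hoeffding's inequality, with high probability all frequencies are within $\eps/8$ of their means. This test uses $O(n^3\log n/(k^3b))$ samples.

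For (b), let $\ell=\lceil\log(20r\log^2n)\rceil$. The hypotheses give $\ell=O(\log r)$ and $\ell\le\log n+1\le k$. They also show that $r2^{-\ell}$ and $1/(\eps t)$ are both at most $1/(20\log^2n)$. Choose a random set $T$ of $b=\min\{n,\lceil4\ell n/k\rceil\}$ coordinates, and read these coordinates in every sample. Accept if some $\ell$-set $W\subseteq T$ satisfies
\[
\sum_jh_W(x^j)\ge t2^{-\ell}+\eps t/2 .
\]

On input $U$, Bernstein's inequality bounds the probability of this event, for a fixed $W$, by
\[
\exp\Big(-\frac1{8r2^{-\ell}+4/(3\eps t)}\Big)\le e^{-2\log^2n}.
\]
A union bound over at most $n^\ell$ sets shows that we accept with probability $o(1)$.

On input $D_S$, we have $|S\cap T|\ge\ell$ with probability $1-o(1)$. This is immediate if $b=n$. Otherwise it follows from Chebyshev's inequality, as $|S\cap T|$ has mean at least $4\ell$ and variance at most its mean. For a fixed $\ell$-set $W\subseteq S\cap T$, the sum $\sum_jh_W(x^j)$ has mean $t2^{-\ell}+\eps t(1-2^{-\ell})$ and variance at most $t(2^{-\ell}+\eps)$. By Chebyshev's inequality, it falls below the threshold with probability at most $16(r2^{-\ell}+1/(\eps t))=o(1)$.
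\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACT} J.~Acharya, C.~Canonne, and H.~Tyagi. Inference under information constraints I: Lower bounds from chi-square contraction. \emph{IEEE Trans. Inform. Theory}, 66(12), 2020.
\bibitem{AKS} N.~Alon, M.~Krivelevich, and B.~Sudakov. Finding a large hidden clique in a random graph. In \emph{SODA}, 1998.
\bibitem{BHKKMP} B.~Barak, S.~Hopkins, J.~Kelner, P.~Kothari, A.~Moitra, and A.~Potechin. A nearly tight sum-of-squares lower bound for the planted clique problem. \emph{SIAM J. Comput.}, 48(2), 2019.
\bibitem{BD} S.~Ben-David and E.~Dichterman. Learning with restricted focus of attention. \emph{J. Comput. Syst. Sci.}, 56(3), 1998.
\bibitem{Bonami} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier}, 20(2), 1970.
\bibitem{BGMNW} M.~Braverman, A.~Garg, T.~Ma, H.~Nguyen, and D.~Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. In \emph{STOC}, 2016.
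\bibitem{BB} M.~Brennan and G.~Bresler. Reducibility and statistical-computational gaps from secret leakage. In \emph{COLT}, 2020. arXiv:2005.08099.
\bibitem{BBHLS} M.~Brennan, G.~Bresler, S.~Hopkins, J.~Li, and T.~Schramm. Statistical query algorithms and low-degree tests are almost equivalent. In \emph{COLT}, 2021. arXiv:2009.06107.
\bibitem{CG} L.~Chen and O.~Grossman. Broadcast congested clique: Planted cliques and pseudorandom generators. In \emph{PODC}, 2019. arXiv:1905.07780.
\bibitem{FGRVX} V.~Feldman, E.~Grigorescu, L.~Reyzin, S.~Vempala, and Y.~Xiao. Statistical algorithms and a lower bound for detecting planted cliques. \emph{J. ACM}, 64(2), 2017. arXiv:1201.1214.
\bibitem{FPV} V.~Feldman, W.~Perkins, and S.~Vempala. On the complexity of random satisfiability problems with planted solutions. In \emph{STOC}, 2015.
\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume~1. Wiley, third edition, 1968.
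\bibitem{GHPS} S.~Garg, J.~Hastings, C.~Pabbaraju, and V.~Sharan. A unified approach to memory-sample tradeoffs for detecting planted structures. arXiv:2603.00770, 2026.
\bibitem{Jerrum} M.~Jerrum. Large cliques elude the Metropolis process. \emph{Random Struct. Algorithms}, 3(4), 1992.
\bibitem{JS} K.~Jogdeo and S.~Samuels. Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Ann. Math. Statist.}, 39(4), 1968.
\bibitem{KKL} J.~Kahn, G.~Kalai, and N.~Linial. The influence of variables on Boolean functions. In \emph{FOCS}, 1988.
\bibitem{Kearns} M.~Kearns. Efficient noise-tolerant learning from statistical queries. \emph{J. ACM}, 45(6), 1998.
\bibitem{KLLM} P.~Keevash, N.~Lifshitz, E.~Long, and D.~Minzer. Hypercontractivity for global functions and sharp thresholds. \emph{J. Amer. Math. Soc.}, 37, 2024.
\bibitem{Kucera} L.~Ku\v{c}era. Expected complexity of graph partitioning problems. \emph{Discrete Appl. Math.}, 57, 1995.
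\bibitem{KM} D.~Kunisky and S.~Mao. Improved polynomial-time algorithms for detecting and recovering planted $\Theta(\sqrt n)$-cliques. arXiv:2609.24780, 2026.
\bibitem{MR} M.~Mosievskiy and L.~Reyzin. Multiple planted structures below $\sqrt n$: An SoS integrality gap and an SQ lower bound. arXiv:2604.07278, 2026.
\bibitem{ODonnell} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{Shamir} O.~Shamir. Fundamental limits of online and distributed algorithms for statistical learning and estimation. In \emph{NIPS}, 2014.
\bibitem{SVW} J.~Steinhardt, G.~Valiant, and S.~Wager. Memory, communication, and statistical queries. In \emph{COLT}, 2016.
\bibitem{Szorenyi} B.~Sz\"or\'enyi. Characterizing statistical query learning: Simplified notions and proofs. In \emph{ALT}, 2009.
\end{thebibliography}

\appendix
\section{The Average-case Planted Biclique Problem}\label{app:exact}

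In the average-case problem there are $t=n$ rows. Under the null, all of them are drawn from $U$. In the planted case, $S$ and a set $R$ of rows are independent uniform $k$-sets. The rows in $R$ are drawn from $P_S$ and the others from $U$. The reductions between the two problems in \cite{FGRVX} call the algorithm many times, which would increase $b$. We therefore argue directly.

\begin{theorem}
Theorem~\ref{thm:bits} and Corollary~\ref{cor:bits}(b) hold for the average-case problem, with $t=n$ and $r=n/k^2$.
\end{theorem}

\begin{proof}
Let $w=\lfloor n/k\rfloor\ge n/(2k)$. We can generate $R$ by choosing $k$ disjoint blocks $B_1,\dots,B_k$ of $w$ rows uniformly at random, and then one uniform row from each block. By convexity of total variation distance, it is enough to bound the advantage for fixed blocks and a deterministic algorithm.

In the notation of the proof of Theorem~\ref{thm:sampling}, the likelihood ratio of the transcript given $S$ is
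\[
\prod_{i=1}^k(1+Y_i),\qquad\text{where }Y_i=\frac1w\sum_{j\in B_i}(f_j-1)\ge-1 .
\]
By \eqref{eq:orth}, the $Y_i$ are pairwise orthogonal under the null. Let $\beta=e^{5\lambda}4^{\eps b}-1$. By \eqref{eq:orth}, \eqref{eq:second} and Lemma~\ref{lem:partition},
\[
\E_S\sum_i\E\nolimits_0[Y_i^2]\le\frac{k\beta}w\le\frac{2\beta}r .
\]
Lemma~\ref{lem:product} bounds the advantage by $3\sqrt{2\beta/r}\le5\sqrt{\beta/r}$. The lower bound on $b$ follows as before.

For the upper bound, use the algorithm for part (b) from Section~\ref{sec:upper}. Since $S$ is uniform, $T$ can be any fixed set of $b$ coordinates. The null case is unchanged. For an $\ell$-set $W\subseteq S$, the sum $\sum_jh_W(x^j)$ is now distributed as $k+\Bin(n-k,2^{-\ell})$. It has the same mean as before and satisfies the same variance bound, so the analysis applies.
\end{proof}

\end{document}
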